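\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\eps}{\epsilon}

\title{Local limit theorem and transience \\ for the planar Galton board}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a mixing local limit theorem, in physical time, for a particle falling
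through a periodic array of convex pegs that fills a half-plane.
Earlier limit laws for this system describe the particle only on the
macroscopic scale $t^{2/3}$.
As applications, we show that the flow is mixing in infinite measure at the
exact rate $t^{-4/3}$, and that almost every trajectory hits each peg only
finitely often, as predicted by Chernov and Dolgopyat.
\end{abstract}

\section{Introduction}

Local limit theorems for deterministic diffusion are well understood in the
presence of translation symmetry. For the periodic Lorentz gas with finite
horizon, the central limit theorem of~\cite{BS,BSC} was refined to a local limit
theorem for the collision map in~\cite{SV}; see~\cite{DN20} for the flow
and~\cite{Pene} for the resulting rates of mixing in infinite measure.
These results rest on Fourier analysis over a compact quotient.

Less is known when the symmetry is broken. Local perturbations of the periodic
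gas satisfy the invariance principle~\cite{DSV}, and a local limit theorem at
macroscopic distance from the perturbation~\cite{DN22}. Qualitative mixing for
aperiodic gases is studied in~\cite{CL}. Operator renewal theory~\cite{MT17}
gives mixing rates for infinite measure flows without any symmetry, but it
requires recurrence.

The Galton board is a periodic Lorentz gas in a constant external field. The
particle gains speed as it descends, so the dynamics is different in every row
of pegs. Chernov \& Dolgopyat~\cite{CD09} proved that the depth at time $t$,
divided by $t^{2/3}$, has a limit distribution, confirming predictions
in the physics literature (see~\cite{KR}). They also proved that the particle
comes back to the top of the board infinitely often. Mixing with respect to
global observables was obtained in~\cite{DN22}.

These results do not give the probability of finding the particle near a
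particular peg. Since both coordinates spread on the scale $t^{2/3}$, it was
argued heuristically in~\cite{CD07} that this probability has order $t^{-4/3}$,
so that the motion in the plane should be transient even though the depth is
recurrent.

Here we prove this prediction, together with exact asymptotics that are uniform
over all pegs. We work with a closed board whose lid is a line of symmetry for
the pegs, and we switch the field off smoothly in an arbitrarily thin layer
under the lid. The general statement is Theorem~\ref{thm:main}. For the
classical arrangement of pegs, it reads as follows.

\begin{example}\label{ex:quincunx}
Place discs of radius $b\in(\frac{\sqrt3}{4},\frac12)$ at the vertices of the
unit triangular lattice, and put the lid along a horizontal row. Let
$\alpha=1-2\pi b^2/\sqrt3$ be the proportion of the plane that is left free. Fix
a sufficiently large energy, and choose the initial position and direction with
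a continuous compactly supported density. Let $q(t)$ be the position at
time~$t$. Then for every bounded region $D$ of the board with boundary of area
zero,
\[
\PP(q(t)\in k+D)=t^{-4/3}\big\{\alpha^{-1}|D|\,p(t^{-2/3}k)+o(1)\big\},
\]
uniformly over lattice points $k$ on or below the lid. Here $p$ is a continuous
probability density on the half-plane with $p(0)>0$. Moreover,
$|q(t)|\to\infty$ almost surely.
\end{example}

As for random walks in inhomogeneous media~\cite{BH}, we deduce the local limit
theorem from an invariance principle and an equicontinuity estimate. Harnack
inequalities are not available here, and equicontinuity comes from three
ingredients.
\begin{itemize}
\item[(a)] In Section~\ref{sec:large}, we obtain diffusion limits at every large
spatial scale. For this we use the idea of~\cite{CD09} of comparing the board
locally with a thermostatted Lorentz gas.
\item[(b)] These limits are used repeatedly to couple two particles, reducing
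their distance from $o(t^{2/3})$ to $O(1)$. Deriving regularity from a diffusion
limit goes back to~\cite{AL}, and multiscale couplings are used for this purpose
in~\cite{BCDG}.
\item[(c)] The coupling is completed at great depth, where a bounded number of
collisions takes almost no time. Hence the last step, in
Section~\ref{sec:small}, requires only ergodicity of the periodic Lorentz map,
and no mixing property of any flow.
\end{itemize}
The error in the equicontinuity estimate is a small multiple of the unknown
local probabilities themselves. It can therefore be absorbed, and this yields
the upper bound $O(t^{-4/3})$ as well.

The paper is laid out as follows. Section~\ref{sec:setup} contains the main
results and the facts about billiards that we quote. In
Section~\ref{sec:strategy}, the results are reduced to three lemmas, which are
proved in Sections~\ref{sec:large} and~\ref{sec:small}. Section~\ref{sec:ex}
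deals with Example~\ref{ex:quincunx}. A shadowing estimate is postponed to
Appendix~\ref{app}.

\paragraph{Notation}
Both $a\ll b$ and $a=O(b)$ mean that $|a|\le Cb$ for a constant $C$. The
constants $C,c>0$ and $\gamma\in(0,1)$ may change from line to line.

\section{Set-up}\label{sec:setup}

Write $q=(x,y)\in\R^2$, with the $x$-axis pointing downwards, and let
$\HH=\{x\ge0\}$. Fix a lattice $\Gamma=a_1\Z\times a_2\Z$. We assume:
\begin{itemize}
\item[\textbf{(H1)}] The pegs form a locally finite family of disjoint compact
convex sets in $\R^2$, with smooth boundaries of positive curvature. The family
is invariant under $\Gamma$ and under the reflection $(x,y)\mapsto(-x,y)$.
\item[\textbf{(H2)}] Every straight line meets the interior of a peg.
\item[\textbf{(H3)}] $U:\R\to[0,\infty)$ is smooth and even, and there are
$g,x_*>0$ such that $U'(x)=g$ for $x\ge x_*$.
\end{itemize}
The particle obeys $\ddot q=(U'(x),0)$ and collides elastically with the pegs.
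Its kinetic energy and speed are
\[
K(x)=E+U(x),\qquad V(x)=\sqrt{2K(x)},
\]
where $E$ is a constant. Phase points are pairs $(q,\theta)$, where $\theta$ is
the angle of the velocity with the $x$-axis. The flow $F_t$ preserves the
infinite measure $d\mu=dq\,d\theta$, is reversed by $\theta\mapsto\theta+\pi$,
and commutes with the reflection.

The \emph{Galton board} is the quotient by the reflection. Its phase space is
$\Omega=\{x\ge0\}$, with elastic collisions at the lid $x=0$. We identify
functions on $\Omega$ with reflection-invariant functions when convenient. Let
$\cC=\{q\in[0,a_1)\times[0,a_2)\}\subset\Omega$, and let
$\bar\mu=\mu(\cC)/(a_1a_2)$ be the measure per unit area.

\subsection{Local limit theorem and rate of mixing}

\paragraph{The limit process}
For the Lorentz gas with no field, let $\bar l$ be the mean free path and let
$\Sigma$ be the asymptotic covariance matrix of the displacement per collision.
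It is positive definite~\cite{BS,BSC}, and
$\Sigma=\operatorname{diag}(\Sigma_1,\Sigma_2)$ by the reflection symmetry. Let
$(X_u,Y_u)$ be the diffusion on $\HH$ with generator
\[
\cA f=\tfrac12\Sigma_1\Big(f_{xx}+\frac{f_x}{2x}\Big)+\tfrac12\Sigma_2f_{yy}.
\]
That is, $\Sigma_1^{-1/2}X$ is a Bessel process of dimension $\frac32$, and $Y$
is an independent Brownian motion. Define
\[
\Theta_u=\bar l\int_0^u(2gX_{u'})^{-1/2}\,du',\qquad
Q_t=(X,Y)_{\Theta^{-1}(t)}.
\]
Almost surely $\Theta$ is a homeomorphism of $[0,\infty)$. The process $Q$ has
generator $(2\bar l)^{-1}\operatorname{div}(\sqrt{2gx}\,\Sigma\nabla)$.

\paragraph{Observables}
Let $\cR$ be the space of bounded, almost everywhere continuous functions on
$\Omega$ with bounded support. For $w\in\cR$ and $k\in\Gamma\cap\HH$, set
$w_k(q,\theta)=w(q-k,\theta)$ if $q-k\in\HH$, and $w_k=0$ elsewhere on $\Omega$.
Define
\[
\rho_{v,w}(t,k)=\int_\Omega v\;w_k\circ F_t\,d\mu.
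\]

\begin{theorem}\label{thm:main}
Assume (H1)--(H3), and let $E$ be sufficiently large. The law of $Q_1$, started
at $0$, has a continuous density $p$ on $\HH$ with $p(0)>0$. For all
$v,w\in\cR$,
\begin{itemize}
\item[(a)] $\rho_{v,w}(t,k)=O\big((t^{4/3}+|k|^2)^{-1}\big)$ for $t\ge1$ and
$k\in\Gamma\cap\HH$;
\item[(b)] $\displaystyle\lim_{t\to\infty}\,\sup_{k\in\Gamma\cap\HH}
\Big|t^{4/3}\rho_{v,w}(t,k)-\bar\mu^{-1}p(t^{-2/3}k)
\int_\Omega v\,d\mu\int_\Omega w\,d\mu\Big|=0$.
\end{itemize}
\end{theorem}

\begin{cor}\label{cor:main}
Under the same assumptions:
\begin{itemize}
\item[(a)] (Mixing.) $t^{4/3}\int_\Omega v\,w\circ F_t\,d\mu\to
\bar\mu^{-1}p(0)\int_\Omega v\,d\mu\int_\Omega w\,d\mu$ for $v,w\in\cR$.
\item[(b)] (Transience.) $|q(t)|\to\infty$ for $\mu$-almost every initial
condition.
\item[(c)] (Bins.) If the initial condition has a density in $\cR$, then
uniformly in $j\in a_2\Z$,
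\[
t^{2/3}\,\PP\big(j\le y(t)<j+a_2\big)=a_2\int_0^\infty p(x,t^{-2/3}j)\,dx+o(1).
\]
\end{itemize}
\end{cor}

\begin{rmk}
(a) The first marginal of $p$ is the law found in~\cite{CD09}, with density
proportional to $\exp(-cx^{3/2})$. The second marginal is a mixture of centred
normal laws, with random variance $\Sigma_2\Theta^{-1}(1)$.

\noindent(b) As in~\cite{CD09}, large energy ensures hyperbolicity.
In~\cite{CD09} the field is constant right up to the lid. The symmetry in (H1)
and the smoothness in (H3) ensure that the lid creates no corners and no grazing
singularities. The width $x_*$ is arbitrary, but we do not treat $x_*=0$.
\end{rmk}

\subsection{Billiards in weak fields}\label{sec:facts}

We work in the whole plane. Let $M$ be the collision space, with the usual
coordinates $z=(r,\varphi)$, $|\varphi|\le\frac\pi2$, on each peg. With respect
to arclength, trajectories satisfy
\begin{equation}\label{eq:curv}
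\theta'=-\eps(x)\sin\theta,\qquad\text{where }\eps=K'/(2K).
\end{equation}
Set $R(x)=(E+x^2)^{1/2}$. By (H3), with constants independent of $E\ge1$,
\begin{equation}\label{eq:eps}
\|\eps\|_{C^3}\ll E^{-1},\qquad |\eps|\ll R^{-1},\qquad|\eps'|\ll R^{-2}.
\end{equation}
The collision map $T$ preserves $d\nu=V\cos\varphi\,dr\,d\varphi$. The flow is
the suspension of $T$ under the flight time $\tau$, and
$\mu=\nu\times{\rm Lebesgue}$. Write $l$ for the length of a flight and
$\tau_n=\sum_{j<n}\tau\circ T^j$. Let $q_n=(x_n,y_n)$ be the centroid of the peg
carrying $T^nz$, and let $\Delta_n=q_{n+1}-q_n$.

Call a smooth function $\eps:\R\to\R$ \emph{admissible} if its $C^3$ norm is
below a small threshold depending on the pegs. Each such function defines a
collision map $T_\eps$ through the first equation in~\eqref{eq:curv}. For
constant $\eps$, this is the periodic Lorentz gas with a Gaussian thermostat.

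Properties (B1)--(B4) below are the standard hyperbolicity estimates, and they
hold uniformly over admissible fields. See~\cite[Chapters~4, 5 and~7]{CM} for
zero field and~\cite{Ch01,Ch08,DZ} for weak fields. These sources work on a
torus. However, (B1)--(B4) follow from one-step estimates whose constants do not
depend on the size of the torus~\cite[Section~2.3]{DZ}, so periodicity of the
field plays no role; cf.~\cite{CD09}.

\begin{itemize}
\item[\textbf{(B1)}] $0<l_{\min}\le l\le l_{\max}$. Away from singularities,
$DT(z)=-A/\cos\varphi(Tz)$, where the matrix $A$ has entries in $[C^{-1},C]$.
For flights between two given pegs, $A$ and $l$ are Lipschitz functions of $z$,
$Tz$ and $\eps\in C^1$. Vectors of positive slope are expanded by $DT^n$, and
vectors of negative slope by $DT^{-n}$, by at least $c\gamma^{-n}$.
\end{itemize}

Divide $M$ into homogeneity strips by the lines
$|\varphi|=\frac\pi2-j^{-2}$, $j\ge j_0$. Fix $C_0$ large and $\delta_0$ small.
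A \emph{straight pair} is a segment in one strip, of length at most $\delta_0$
and slope in $[C_0^{-1},C_0]$, with its uniform probability measure. One step of
the dynamics takes a curve to its image under $T$, cut at the singularities and
the strip boundaries. Pieces longer than $\delta_0$ are cut into equal parts with
lengths in $[\delta_0/2,\delta_0]$, and each piece carries the conditional
measure.

A \emph{standard pair} $\ell=(W,\rho)$ is a curve with a probability density,
obtained from a straight pair by finitely many steps and restrictions to
subcurves. Write $Z=Z(\ell)=1/|W|$. If $z$ has law $\ell$, then the pairs
$\ell_n$ containing $T^nz$ form a Markov chain, and $T^nz$ has conditional law
$\ell_n$. We write $\E_\ell$ for expectation and $Z_n=Z(\ell_n)$.

\begin{itemize}
\item[\textbf{(B2)}] Standard curves have slopes in $[C_0^{-1},C_0]$ and bounded
curvature, and $|(\log\rho)'|\ll|W|^{-2/3}$.
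\item[\textbf{(B3)}] (Growth lemma.) $\E_\ell Z_n\ll\gamma^nZ+1$.
\item[\textbf{(B4)}] (Holonomy.) Let $W,W'$ be standard curves in the same strip,
at Hausdorff distance at most $\eta$, whose tangent directions differ by at most
$\alpha$. Sliding along local stable manifolds defines an absolutely continuous
bijection $\Pi$ between subsets of $W$ and $W'$, with Jacobian
$\exp O(\alpha+\eta^{1/3})$ and with $|T^nz-T^n\Pi z|\ll\eta\gamma^n$. If a point
$z$ of either curve is unmatched, then for some $n\ge0$ the point $T^nz$ is
within $C\eta\gamma^n$ of an endpoint of the curve of $\ell_n$.
\end{itemize}

The last two properties concern periodic systems.
\begin{itemize}
\item[\textbf{(B5)}] Let $\eps$ be a small constant, and let $\nu_\eps$ be the SRB
measure of $T_\eps$ modulo~$\Gamma$. Let $\zeta_n$ be
$(\Delta_n,l\circ T_\eps^n)$ minus its $\nu_\eps$-mean, and let
$c_\eps(n)=\nu_\eps(\zeta_0\otimes\zeta_n)$. For pairs as in (B2) and
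$0\le i\le n$, uniformly in $\eps$,
\[
|c_\eps(n)|\ll\gamma^n,\qquad
|\E_\ell\zeta_n|+|\E_\ell(\zeta_i\otimes\zeta_n)-c_\eps(n-i)|\ll Z\gamma^n.
\]
As $\eps\to0$, the asymptotic covariance matrix of the displacement converges
to $\Sigma$, and Ohm's law holds:
$\nu_\eps(\Delta_0)=(\frac12\Sigma_1\eps,0)+o(\eps)$.
\item[\textbf{(B6)}] The map $T_0$ is ergodic on the whole of $M$ with respect to
$\cos\varphi\,dr\,d\varphi$.
\end{itemize}
For (B5), see~\cite{CELS,Ch08}. (Equidistribution bounds the two-point error by
$CZ\gamma^i$. Conditioning on $\ell_{[(i+n)/2]}$ bounds it by $CZ\gamma^{n-i}$.
The stated form follows since $\max\{i,n-i\}\ge n/2$.) Property (B6) holds
because $T_0$ is recurrent~\cite{Conze,Schmidt} and recurrence implies
ergodicity~\cite{Lenci}.

\section{Strategy of proof for Theorem~\ref{thm:main}}\label{sec:strategy}

By time reversal, we may keep the target fixed and vary the starting point. Fix
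a finite reflection-invariant set $B$ of pegs. Let $\psi:M\to[0,\infty)$ be
Lipschitz, reflection-invariant and supported over $B$. Let
$\chi:\R\to[0,\infty)$ be Lipschitz with compact support. Define
\begin{align*}
h(z,s)&=\sum_{n\ge0}\psi(T^nz)\,\chi(s-\tau_n(z)),\\
N_J(z,s)&=\#\{n\ge0:T^nz\text{ lies on }B,\ |s-\tau_n(z)|\le J\}.
\end{align*}
Each $N_J$ is bounded. For $J$ large enough and $|s-s'|\le1$,
\begin{equation}\label{eq:h}
h(z,s)\ll N_J(z,s),\qquad|h(z,s)-h(z,s')|\ll|s-s'|\,N_J(z,s).
\end{equation}

We attach to a standard pair a function $s:W\to\R$ recording the time that
remains. It evolves by $s_n\circ T^n=s-\tau_n$. A \emph{state} $\xi=(\ell,s)$ is
obtained from a standard pair with constant $s$ by finitely many steps and
restrictions. Write $q(\xi)=(x(\xi),y(\xi))$ for the centroid of its peg.

By (B1), $|\tau(z)-\tau(z')|\ll V^{-1}(|z-z'|+|Tz-Tz'|)$ for flights between the
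same pegs. Standard curves contract exponentially in backward time, so
\begin{equation}\label{eq:osc}
\sup s-\inf s\ll V(x(\xi))^{-1}.
\end{equation}
Let $s(\xi)$ be the value of $s$ at the midpoint of $W$, and define
\[
\|\xi\|=\max\{|q(\xi)|,|s(\xi)|^{2/3}\},\qquad
H(\xi)=\int h(z,s(z))\,d\ell(z).
\]
If $\|\xi\|$ is large, the term $n=0$ in $h$ vanishes, and hence
\begin{equation}\label{eq:harm}
H(\xi)=\E H(\xi_1).
\end{equation}
Also, $H$ is reflection-invariant. We measure the size of the local
probabilities by the nonincreasing function
\[
S(L)=L^{-2}+\sup\Big\{\int N_1(z,s)\,d\ell(z):\ s\text{ constant},\
\|\xi\|\ge L,\ Z\le\|\xi\|^2\Big\}.
\]

\begin{prop}\label{prop:apriori}
Fix $J$. For large $L$ and all states with $\|\xi\|\ge L/5$,
\[
\int N_J(z,s(z))\,d\ell(z)\ll S(L/8)\,(1+\gamma^{L}Z).
\]
\end{prop}

\begin{proof}
One step changes $q$ and $s$ by $O(1)$. Take $n=[cL]$ with $c$ so small that
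$\|\xi_j\|\ge L/7$ for all $j\le n$. None of the first $n$ collisions is
counted, so the integral is the expectation of the corresponding integral for
$\xi_n$. By~\eqref{eq:osc}, the latter is $O(S(L/8))$ when $Z_n\le(L/8)^2$, and
it is always $O(1)$. By (B3), $\PP(Z_n>(L/8)^2)\ll L^{-2}(1+\gamma^nZ)$.
\end{proof}

The next three lemmas deal with macroscopic, intermediate and bounded distances
respectively. For two states, with the obvious notation, set
\[
d(\xi,\xi')=|q-q'|+\big(V(x)|s-s'|\big)^{1/2}+(\log Z)^2+(\log Z')^2.
\]

\begin{lemma}\label{lem:macro}
Let $L\to\infty$, and let $\ell$ be standard pairs with $\log Z=o(L)$ and
$L^{-1}(|x_0|,y_0)\to q_\infty$. Under $\ell$, the processes
\[
u\mapsto\big(L^{-1}|x_{[L^2u]}|,\ L^{-1}y_{[L^2u]},\ L^{-3/2}\tau_{[L^2u]}\big)
\]
converge weakly, for the locally uniform topology, to $(X,Y,\Theta)$ with
$(X_0,Y_0)=q_\infty$. Consequently, the position on the board at time
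$L^{3/2}t$, divided by $L$, converges in law to $Q_t$.
\end{lemma}

\begin{lemma}\label{lem:meso}
There exist $d_*,\delta_*,C>0$ with the following property. Suppose that
$d=d(\xi,\xi')$ and $x=x(\xi)$ satisfy $d_*\le d\le\delta_*x$. Then there are
$n,n'\le Cd^2$ such that the chains started at $\xi$ and $\xi'$, run for $n$ and
$n'$ steps but stopped on leaving the disc of radius $x/2$ about $q(\xi)$, can
be coupled so that their final states satisfy
\[
\E\,d(\hat\xi,\hat\xi')^{1/2}\le\tfrac12d^{1/2},\qquad
\E\,|q(\hat\xi)-q(\xi)|^{1/2}\le Cd^{1/2}.
\]
\end{lemma}

\begin{lemma}\label{lem:micro}
Let $L\to\infty$, and let $\xi,\xi'$ be states with $d(\xi,\xi')$ bounded,
$x(\xi)\to\infty$ and $\|\xi\|\ge L/2$. Then $H(\xi)-H(\xi')=o(S(L/8))$.
\end{lemma}

Lemmas~\ref{lem:macro} and~\ref{lem:meso} are proved in Section~\ref{sec:large},
and Lemma~\ref{lem:micro} in Section~\ref{sec:small}. Together they give
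equicontinuity.

\begin{prop}\label{prop:equi}
Let $L\to\infty$, and let $\xi,\xi'$ be states with $Z,Z'\le L^3$ and
$\|\xi\|\ge L-o(L)$. Suppose that $(L^{-1}q,L^{-3/2}s)$ and
$(L^{-1}q',L^{-3/2}s')$ have the same finite limit. Then
$H(\xi)-H(\xi')=o(S(L/8))$.
\end{prop}

\begin{proof}
Fix $\delta>0$. We couple the two chains in two stages.

\emph{First stage.} Run each chain for $[\beta_0L^2]$ steps, stopping early if
its norm drops below $3L/4$. Reflect the resulting states into $\HH$. By
Lemma~\ref{lem:macro}, for $\beta_0$ small the probability of stopping early is
at most $\delta$. Without stopping, the rescaled positions and clocks of the two
chains have the same limit law, so they can be coupled with difference tending
to zero in probability. Also $X_{\beta_0}>0$ almost surely, and
$\E Z_{[\beta_0L^2]}\ll1$ by (B3). Hence there is $\beta_1>0$ such that, with
probability at least $1-3\delta-o(1)$, both states have norm at least $3L/4$ and
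depth at least $\beta_1L$, and their distance $d_0$ is $o(L)$. Otherwise we
declare failure.

\emph{Second stage.} Apply Lemma~\ref{lem:meso} repeatedly. After $j$ rounds, let
$d_j$ be the distance, let $q^{(j)}$ be the position of the first state, and set
\[
I_j=\sum_{i\le j}d_i^{1/2}+\sum_{i<j}|q^{(i+1)}-q^{(i)}|^{1/2}.
\]
Stop with failure if $I_j>(\beta_2L)^{1/2}$. Otherwise, stop with success if
$d_j\le d_*$.

As long as $I_j\le(\beta_2L)^{1/2}$, both $\sum_{i\le j}d_i$ and
$|q^{(j)}-q^{(0)}|$ are at most $\beta_2L$. Including the next round, each chain
then makes $O(\beta_2^2L^2)$ collisions in this stage, and these take time
$O(\beta_2^2\beta_1^{-1/2}L^{3/2})$. Take $\beta_2$ small in terms of $\beta_1$.
Then the current states have depth at least $\beta_1L/2$ and norm at least
$2L/3$, and Lemma~\ref{lem:meso} applies unless we have succeeded. The next round
stays within $|q^{(j)}|/2+O(1)$ of $q^{(j)}$, so all states visited have norm at
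least $L/5$.

The procedure ends after at most $L^3$ collisions. By Lemma~\ref{lem:meso}, the
final value of $I_j$ has conditional expectation $O(d_0^{1/2})=o(L^{1/2})$. So
the second stage fails with probability $o(1)$.

By~\eqref{eq:harm} and optional stopping in each round, $H(\xi)-H(\xi')$ is the
expected difference of $H$ at the terminal states. On success, this difference
is uniformly $o(S(L/8))$ by Lemma~\ref{lem:micro}. On failure we use
Proposition~\ref{prop:apriori}, noting that the terminal value of $Z$ has
expectation at most $\sum_{n\le L^3}\E Z_n\ll L^3$. Altogether,
\[
|H(\xi)-H(\xi')|\le(C\delta+o(1))\,S(L/8),
\]
with $C$ independent of $\delta$.
\end{proof}

\begin{prop}\label{prop:upper}
$S(L)\ll L^{-2}$ for $L\ge1$.
\end{prop}

\begin{proof}
Take $\psi=1_B$ and $\chi\ge1_{[-1,1]}$, so that $N_1\le h$. Let $G_0$ be the
function on phase space that counts the collisions with $B$ at times of modulus
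at most $J+\sup\tau$. It is bounded with bounded support, and
$h(z,s)\ll G_0(F_{s+u}z)$ for $0\le u<\tau(z)$. Since
$\tau\,d\nu\ge c\cos\varphi\,dr\,d\varphi$, invariance of $\mu$ gives
\begin{equation}\label{eq:mass}
\int_Mh(z,s)\cos\varphi\,dr\,d\varphi\ll\int G_0\circ F_s\,d\mu\ll1
\qquad\text{for all }s\in\R.
\end{equation}

Consider states with the same constant $s$, with $\|\xi\|=L$ and $Z,Z'\le L^2$.
By Proposition~\ref{prop:equi} and compactness, there is $\beta>0$ such that for
$L$ large,
\[
|q-q'|\le\beta L\quad\Longrightarrow\quad|H(\xi)-H(\xi')|\le\tfrac1{128}S(L/8).
\]
There are at least $c\beta^2L^2$ pegs within $\beta L$ of $q$.
By~\eqref{eq:mass}, one of them carries a straight pair with $Z'\ll1$ and
$H(\xi')\ll(\beta L)^{-2}$. Thus $H(\xi)\le CL^{-2}+\frac1{128}S(L/8)$. The right
side is nonincreasing in $L$, so for all large $L$,
\[
L^2S(L)\le C+\tfrac12(L/8)^2S(L/8).
\]
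The result follows by iteration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By time reversal, it suffices to prove (a) and (b) for
$\int_\Omega w_k\,v\circ F_t\,d\mu$, and we may take $w\ge0$. Consider
observables of the form
\[
G(F_uz)=\sum_{n\in\Z}\psi(T^nz)\chi(u-\tau_n(z)),
\]
where $\tau_n$ is the time of the $n$th collision also for $n<0$. The function
$v(F_uz)1_{\{0\le u<\tau(z)\}}$ is Riemann integrable on $M\times\R$. Hence $v$
lies between two finite linear combinations of such observables whose integrals
are arbitrarily close. So we may take $v=G$ with $\int G\,d\mu>0$. For large $t$,
\begin{equation}\label{eq:rep}
\int_\Omega w_k\,G\circ F_t\,d\mu
=\int_M\int_0^{\tau(z)}(1_\Omega w_k)(F_uz)\,h(z,t+u)\,du\,d\nu(z).
\end{equation}

(a) Lebesgue measure on the $j$th strip of a peg is a mixture of straight pairs
with $Z\ll j^3$, and the strip has $\cos\varphi\,dr\,d\varphi$-measure
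$O(j^{-5})$. Apply Propositions~\ref{prop:apriori} and~\ref{prop:upper}, with
$L=\max\{|k|,t^{2/3}\}$, to the boundedly many pegs that contribute
to~\eqref{eq:rep}. Summing over $j$ gives the bound $O(L^{-2})$. For bounded $t$,
the correlation vanishes when $|k|$ is large.

(b) Put $L=t^{2/3}$. By Propositions~\ref{prop:apriori}, \ref{prop:equi}
and~\ref{prop:upper} and the Arzel\`a--Ascoli argument, every sequence
$t\to\infty$ has a subsequence along which
\begin{equation}\label{eq:Hlim}
L^2H(\xi)-H_\infty(q(\xi)/L)\to0
\end{equation}
for some continuous function $H_\infty$ with $H_\infty(q)\ll(1+|q|^2)^{-1}$. The
convergence is uniform when $Z$, $s-t$ and $q/L$ are bounded. We claim that,
uniformly for bounded $k/L$,
\begin{equation}\label{eq:claim}
L^2\int_\Omega w_k\,G\circ F_t\,d\mu-H_\infty(k/L)\int_\Omega w\,d\mu\to0.
\end{equation}
We may assume that $k/L\to q_\infty$ and that $k_1$ is constant or tends to
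infinity. In~\eqref{eq:rep}, translate by $-k$ and substitute $u=a/V(k_1)$, so
that $a$ is bounded. For each $a$, the measures
\[
L^2h(z,t+a/V(k_1))\cos\varphi\,dr\,d\varphi
\]
converge weakly on each peg to $H_\infty(q_\infty)\cos\varphi\,dr\,d\varphi$.
This follows from~\eqref{eq:Hlim} for straight pairs, the strips near grazing
being controlled as in (a). The remaining factor of the integrand is bounded. If
$k_1$ is constant, it is a fixed almost everywhere continuous function of
$(z,a)$. If $k_1\to\infty$, the flights become straight, and it converges
continuously at almost every $(z,a)$. In both cases~\eqref{eq:claim} follows.

To identify $H_\infty$, take $w=1_\cC$ and $\Psi\in C_c(\HH)$.
Multiply~\eqref{eq:claim} by $L^{-2}\Psi(k/L)$ and sum over $k$. This gives
\begin{align*}
\bar\mu\int_\HH\Psi H_\infty\,dq
&=\lim\int_\Omega\Psi(q/L)\;G\circ F_t\,d\mu\\
&=\lim\int_\Omega G\;\Psi(q\circ F_{-t}/L)\,d\mu
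=\E\Psi(Q_1)\int_\Omega G\,d\mu,
\end{align*}
where $Q_0=0$. The last equality uses time reversal and Lemma~\ref{lem:macro},
which extends from straight pairs to absolutely continuous initial laws by
approximation in $L^1$. Hence $Q_1$ has the continuous density
$p=\bar\mu H_\infty/\int_\Omega G\,d\mu$, and $H_\infty$ does not depend on the
subsequence. This proves (b) for bounded $k/L$. Large $|k|/L$ is covered by (a)
and the decay of $p$.

It remains to show that $p(0)>0$. The process $(X,Y)$ is symmetric with respect
to $\sqrt x\,dq$, so the semigroup $P_t$ of its time change $Q$ is symmetric with
respect to $dq$~\cite[Section~6.2]{FOT}. By scaling, $Q_{1/2}$ has density
$\tilde p(q)=2^{4/3}p(2^{2/3}q)$. Symmetry gives $p=P_{1/2}\tilde p$ almost
everywhere. Lemma~\ref{lem:macro} and a diagonal argument show that the law of
$Q_{1/2}$ depends continuously on the starting point. So both sides are
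continuous, and $p(0)=\int\tilde p^{\,2}\,dq>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (a) is the case $k=0$. Since $t^{-4/3}$ is integrable at infinity, almost
every trajectory spends a finite time in each bounded region. The speed is
locally bounded, so (b) follows. For (c), take $w=1_\cC$ and sum over $k_1$. Use
Theorem~\ref{thm:main}(b) for $k_1\le\Lambda t^{2/3}$. By
Theorem~\ref{thm:main}(a), the other terms contribute
$O(\Lambda^{-1}t^{-2/3})$. Now let $\Lambda\to\infty$.
\end{proof}

\section{Estimates for large distances: proof of Lemmas~\ref{lem:macro}
and~\ref{lem:meso}}\label{sec:large}

\subsection{Comparison with a constant field}

In this subsection, constants do not depend on $E$. The drift per collision is
$O(R^{-1})$, and the field varies by $O(R^{-2})$ per collision. So we require a
perturbation estimate with exponent greater than $\frac12$. The following is
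proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:compare}
Let $\ell$ be a standard pair and $n\ge1$. Let $\tilde\eps$ be admissible, with
$\|\eps-\tilde\eps\|_{C^1}\le\eta$ within distance $C(n+1)$ of the peg of $\ell$,
where $C$ is a large constant depending on the pegs. Let $\Phi$ be a function of
$q_0,\dots,q_n$ and the first $n$ flight lengths. Suppose that $|\Phi|\le1$ and
that $\Phi$ is $1$-Lipschitz in the lengths for the maximum norm. Then the
expectations of $\Phi$ under $\ell$ for the maps $T$ and $T_{\tilde\eps}$ differ
by $O(nZ\eta^{2/3})$.
\end{lemma}

Taking $\tilde\eps=0$ and using~\eqref{eq:eps} and (B5), we obtain
\begin{equation}\label{eq:LLN}
\E_\ell\Big|\frac1m\sum_{j<m}l\circ T^j-\bar l\,\Big|
\ll Z\big(m^{-1/2}+mR(x_0)^{-2/3}\big).
\end{equation}

Next we construct perturbed test functions, in the sense
of~\cite[Section~4.8]{EK}, for the operator
\[
\cL f=\tfrac12\Sigma_1(f_{xx}+\eps f_x)+\tfrac12\Sigma_2f_{yy}.
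\]
Let $\sigma:\R^2\to[\sigma_0,\infty)$ be $1$-Lipschitz with $\sigma\le R$, where
$\sigma_0$ is a large constant. Given $f\in C^3(\R^2)$ and a standard pair $\ell$
on the peg with centroid $q$, define
\[
f^{[j]}(\ell)=\E_\ell f(q_j)-j\cL f(q),\qquad
\hat f(\ell)=f^{[m]}(\ell)\quad\text{where }m=\lceil\log^2\sigma(q)\rceil.
\]

\begin{prop}\label{prop:test}
There is a decreasing function $\kappa$, with $\kappa(\sigma)\to0$ as
$\sigma\to\infty$, such that the following holds. Write $\sigma=\sigma(q)$, and
suppose that $|\nabla^if|\le\omega\sigma^{2-i}$ for $i=1,2,3$ on the disc of
radius $\sigma/2$ about $q$. Then
\[
|\hat f(\ell)-f(q)|\ll\omega\sigma\log^2\sigma,\qquad
|\E_\ell\hat f(\ell_1)-\hat f(\ell)-\cL f(q)|\le\kappa(\sigma)\,\omega Z.
\]
\end{prop}

\begin{proof}
The first estimate holds since the steps are bounded and $|\cL f(q)|\ll\omega$.
Below, $o(\cdot)$ refers to $\sigma\to\infty$. Let $|j-\log^2\sigma|\le3$, and
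put $\Xi_j=(q_{j+1}-q)^{\otimes2}-(q_j-q)^{\otimes2}$. By Taylor's theorem,
\[
f(q_{j+1})-f(q_j)=\nabla f(q)\cdot\Delta_j
+\tfrac12\operatorname{tr}(\nabla^2f(q)\,\Xi_j)+O(j^3\omega/\sigma).
\]
Apply Lemma~\ref{lem:compare} with the constant field $\eps(x)$, where
$q=(x,y)$. By~\eqref{eq:eps}, we can take $\eta\ll j\sigma^{-2}$. So passing to
the constant field changes $\E_\ell\Delta_j$ and $\E_\ell\Xi_j$ by
$O(Zj^3\sigma^{-4/3})$. Since $|\eps(x)|\ll\sigma^{-1}$ and
$j\gamma^j=o(\sigma^{-1})$, it follows from (B5) that
\[
\E_\ell\Delta_j=(\tfrac12\Sigma_1\eps(x),0)+Z\,o(\sigma^{-1}),\qquad
\E_\ell\Xi_j=\Sigma+Z\,o(1).
\]
Therefore
\begin{equation}\label{eq:incr}
f^{[j+1]}(\ell)-f^{[j]}(\ell)=\omega Z\,o(1).
\end{equation}
By~\eqref{eq:eps}, $\cL f$ changes by $O(\omega/\sigma)$ in one step. The Markov
property and~\eqref{eq:incr} now give
\[
\E_\ell f^{[m]}(\ell_1)=f^{[m+1]}(\ell)+\cL f(q)+O(m\omega/\sigma)
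=\hat f(\ell)+\cL f(q)+\omega Z\,o(1).
\]
Finally, the index $m$ changes by at most $1$ in one step. So~\eqref{eq:incr} for
$\ell_1$ gives $\hat f(\ell_1)-f^{[m]}(\ell_1)=\omega Z_1\,o(1)$, and
$\E_\ell Z_1\ll Z$ by (B3).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:macro}}

The first $C\log Z$ collisions change the position and the clock by $o(L)$. We
discard them, so that by (B3) we may assume $\E Z_n\ll1$ for all $n\ge0$. The
next estimate controls the time spent near the lid.

\begin{prop}\label{prop:lid}
Let $E$ be sufficiently large. For $N\ll L^2$,
\[
\sum_{n<N}\E\big(Z_nK(x_n)^{-5/4}\big)\ll L^{3/4}.
\]
\end{prop}

\begin{proof}
We use Proposition~\ref{prop:test} with $\sigma=R$. For $f=x^2$, we can take
$\omega$ constant, and $|\cL f|\ll1$. Summing over the steps gives
$\E x_N^2\ll L^2$.

Now define $f=f(x)$ by $f(0)=0$ and $f'=xK^{-5/4}$. Since $xU'-U$ is bounded, we
have $xK'\le K$ for large $E$. Hence
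\[
\cL f=\tfrac12\Sigma_1K^{-5/4}\Big(1-\frac{3xK'}{4K}\Big)
\ge\tfrac18\Sigma_1K^{-5/4}.
\]
By~\eqref{eq:eps}, we can take $\omega=C_1K(x)^{-5/4}$. Here and in the rest of
this proof, $C_1$ and $C_2$ are independent of $E$. Also $|\hat f|\ll K^{3/4}$.
Let $\alpha_n=\E(Z_nK(x_n)^{-5/4})$ and $\beta_n=\E K(x_n)^{-5/4}$. Summing over
the steps gives
\begin{equation}\label{eq:lyap}
\tfrac18\Sigma_1\sum_{n<N}\beta_n
\le C_1\kappa(\sqrt E)\sum_{n<N}\alpha_n+O(L^{3/4}).
\end{equation}
By (B3), there is $j$, independent of $E$, with $\E_\ell Z_j\le\frac14Z+C_2$. For
large $E$, the weight $K^{-5/4}$ changes by a factor of at most $2$ in $j$ steps.
So $\alpha_{n+j}\le\frac12\alpha_n+2C_2\beta_n$, and
\[
\sum_{n<N}\alpha_n\le4C_2\sum_{n<N}\beta_n+O(1).
\]
Combined with~\eqref{eq:lyap}, this proves the result once $\kappa(\sqrt E)$ is
small enough.
\end{proof}

From now on $E$ is fixed, so $K$, $R$ and $1+|x|$ are comparable.
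Proposition~\ref{prop:lid} implies that for $0\le a<\frac54$ and $0<\beta<1$,
\begin{equation}\label{eq:lid}
\sum_{n<N}\E\big(Z_nR(x_n)^{-a}1_{\{R(x_n)\le\beta L\}}\big)
\ll\beta^{5/4-a}L^{2-a}.
\end{equation}

Let $f(x,y)=f_0(x^2,y)$ with $f_0\in C_c^\infty(\R^2)$. Apply
Proposition~\ref{prop:test} to $f_L=f(\cdot/L)$, with $\sigma=\min\{R,L\}$ and
$\omega=C/(L\sigma)$. Then $\hat f_L-f_L\to0$ uniformly. By~\eqref{eq:lid} with
$a=1$, the expected sum of the one-step errors up to time $N$ is
\[
O\big(\beta^{1/4}+\kappa(\beta L)/\beta\big)
\]
for every $\beta$, so it tends to zero. Since $f_x/x$ is bounded and
$|x\eps(x)-\frac12|\ll R^{-1}$, we also have
\[
\cL f_L(q)=L^{-2}\big\{(\cA f)(q/L)+O(R^{-1})\big\}.
\]
The expected sum of these errors tends to zero by~\eqref{eq:lid} as well. Thus
\[
f(q_{[L^2u]}/L)-\int_0^u(\cA f)(q_{[L^2u']}/L)\,du'
\]
differs from a martingale by a process whose supremum on bounded intervals tends
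to zero in $L^1$. In the coordinates $(x^2,y)$, this is the martingale problem
for a squared Bessel process and an independent Brownian motion. It is well posed
and its solution does not explode. The rescaled jumps tend to zero uniformly, so
tightness and convergence to $(X,Y)$ follow
from~\cite[Sections~3.9 and~4.8]{EK}.

It remains to include the clock. Since $\tau\ll R^{-1/2}$, estimate~\eqref{eq:lid}
shows that flights with $R\le\beta L$ contribute $O(\beta^{3/4})$ in expectation
to $L^{-3/2}\tau_N$. For the other flights, $\tau=(1+o(1))\,l/\sqrt{2g|x|}$.
Divide time into blocks of a fixed length $m$. By~\eqref{eq:LLN}, replacing $l$
by $\bar l$ in these flights causes an error with expected supremum
$O(\beta^{-1/2}m^{-1/2})+o(1)$. What is left is a Riemann sum for $\Theta$, with a
neighbourhood of the lid removed. Letting $L\to\infty$, then $m\to\infty$, and
then $\beta\to0$ proves joint convergence. The last assertion of the lemma
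follows because $\Theta$ is a homeomorphism. \qed

\subsection{Proof of Lemma~\ref{lem:meso}}

Let $\mathcal N(e,D)$ denote the normal law with mean $e$ and covariance $D$. For
$|e|\le1$ and $|a|\le1/\bar l$, let $p_1$ and $p_2$ be the densities of
\begin{equation}\label{eq:normal}
\mathcal N(0,\Lambda\Sigma)\quad\text{and}\quad\mathcal N(e,(\Lambda+a)\Sigma).
\end{equation}
Under a maximal coupling, the expected square root of the distance is at most
$\int|q|^{1/2}|p_1-p_2|\,dq\ll\Lambda^{-1/4}$. Fix $\Lambda\ge2/\bar l$ so that
this is at most $\frac14$, and set
\[
n=[\Lambda d^2],\qquad n'=n+[V(x)(s'-s)/\bar l\,].
\]
It suffices to verify the conclusion eventually along every sequence with
$d\to\infty$ and $d/x\to0$. We may assume that $(q'-q)/d\to e$ and
$(n'-n)/d^2\to a$. Since $\log Z$ and $\log Z'$ are at most $d^{1/2}$, the first
$O(d^{1/2})$ collisions can be discarded when estimating positions and clocks.
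After these, $\E Z_j\ll1$.

\emph{Positions.} Apply Proposition~\ref{prop:test} with $f=|\cdot-\,q|^2$ and
$\sigma=\min\{R,d+|\cdot-\,q|\}$. In the disc of radius $x/2+O(1)$, we can take
$\omega$ constant. There $|\cL f|\ll1$ and $|\hat f-f|\le\frac12(f+d^2)$. By
optional stopping,
\begin{equation}\label{eq:second}
\E|q(\hat\xi)-q|^2+\E|q(\hat\xi')-q|^2\ll d^2.
\end{equation}
This gives the second inequality in the lemma.

Next, apply Proposition~\ref{prop:test} to $f((\cdot-q)/d)$, where
$f\in C_c^\infty(\R^2)$, with $\sigma=\min\{R,d\}$. Near the support of this
function, $\sigma=d$ and $\omega\ll d^{-2}$; elsewhere $\omega=0$. The first order
term of $\cL$ is $O((xd)^{-1})=o(d^{-2})$. As in the previous subsection,
$(q_{[d^2u]}-q)/d$ converges for each chain to Brownian motion with covariance
$\Sigma$. In particular, the probability of leaving the disc tends to zero, and
the rescaled final positions have the limit laws~\eqref{eq:normal}.
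By~\eqref{eq:second}, this convergence also holds in the transport metric with
cost $|\cdot|^{1/2}$. So the chains can be coupled with
\[
\E|q(\hat\xi)-q(\hat\xi')|^{1/2}\le(\tfrac14+o(1))d^{1/2}.
\]

\emph{Clocks.} Inside the disc, the speed is comparable to $V(x)$. With
probability tending to one, it is $(1+o(1))V(x)$ throughout both runs.
By~\eqref{eq:LLN}, applied to blocks as before, the elapsed times are
$(n\bar l+o(d^2))/V(x)$ and $(n'\bar l+o(d^2))/V(x)$ in probability.
By~\eqref{eq:osc} and the choice of $n'$, the bounded quantity
$d^{-2}V(x(\hat\xi))|s(\hat\xi)-s(\hat\xi')|$ tends to zero in probability.

\emph{Lengths.} Neither chain stops in fewer than $d$ steps. By (B3),
$\E Z(\hat\xi)\le\sum_{d\le j\le n}\E Z_j\ll d^2$. Hence
$\E\log Z(\hat\xi)\ll\log d$, and similarly for $\hat\xi'$.

Since the square root is subadditive, the three estimates give
$\E\,d(\hat\xi,\hat\xi')^{1/2}\le(\frac14+o(1))d^{1/2}$. \qed

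\section{Estimates for bounded distances: proof of Lemma~\ref{lem:micro}}
\label{sec:small}

Write $S=S(L/8)$ and $s=s(\xi)$. By~\eqref{eq:osc} and the assumptions, the
clocks of both states are uniformly $s+o(1)$, and $Z$, $Z'$ are bounded.
By~\eqref{eq:h} and Proposition~\ref{prop:apriori}, we may replace both clocks by
the constant $s$ at a cost of $o(S)$.

Translate by a lattice vector so that both pairs lie in a fixed bounded region.
In the translated coordinates, denote the collision map by $T^{(L)}$, and set
\[
h_L=h(\cdot,s)/S,\qquad N^{(L)}=N_J(\cdot,s)/S.
\]
We show that every subsequence has a further subsequence along which
$\int h_L\,d\ell$ and $\int h_L\,d\ell'$ converge to the same limit.

\subsection{Weak limits are constant}

By Proposition~\ref{prop:apriori}, the average of $N^{(L)}$ over straight pairs of
any fixed length, in any bounded region, is eventually at most $C$. So we can
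pass to a subsequence along which $h_L\,dr\,d\varphi$ converges vaguely, on the
interior of $M$, to $h_\infty\,dr\,d\varphi$ with $0\le h_\infty\le C$.

\begin{prop}
$h_\infty$ is constant almost everywhere.
\end{prop}

\begin{proof}
Let $f$ be continuous, with compact support in the open set of full measure where
$T_0^{-1}$ is nonsingular. The field tends to zero on bounded regions. Hence
$f\circ T^{(L)}\to f\circ T_0$ uniformly, with supports in a fixed compact subset
of the interior of $M$. The map $T^{(L)}$ preserves $\nu_L=\nu/V(x(\xi))$, whose
density converges locally uniformly to $\cos\varphi$.

On these supports, $h(z,s)=h(T^{(L)}z,s-\tau(z))$ and $\tau\to0$.
By~\eqref{eq:h} and invariance of $\nu_L$,
\[
\Big|\int f\circ T^{(L)}\,h_L\,d\nu_L-\int fh_L\,d\nu_L\Big|
\le o(1)\int|f|N^{(L)}\,d\nu_L\to0.
\]
In the limit, $h_\infty\circ T_0=h_\infty$ almost everywhere. Now apply (B6).
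\end{proof}

\subsection{From weak limits to standard pairs}

It remains to prove that $\int h_L\,d\ell\to h_\infty$; the argument for $\ell'$
is the same. Fix a small $\delta>0$, and cut the curve of $\ell$ into pieces with
lengths in $[\delta,2\delta]$. Let $\ell^*$ be the restriction to one piece. Let
$\ell^a$ be the straight pair obtained by translating its chord in the
$r$-direction by $a\in[0,\delta^2]$. We claim that
\begin{equation}\label{eq:chord}
\Big|\int h_L\,d\ell^*-\int h_L\,d\ell^a\Big|\le C\delta^{1/3}+o(1),
\end{equation}
uniformly in $a$.

By (B2), property (B4) applies with $\eta\ll\delta^2$ and $\alpha\ll\delta$. On
the matched sets, $\Pi$ takes one measure to the other up to a factor
$1+O(\delta^{1/3})$. Matched orbits hit the same pegs, and their collision points
and collision times differ by $O(\delta^2)$. Hence
$|h_L(z)-h_L(\Pi z)|\ll\delta^2N^{(L)}(z)$. By Proposition~\ref{prop:apriori}, the
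matched sets contribute $O(\delta^{1/3})$ to~\eqref{eq:chord}.

On either curve, the unmatched set is contained in $\bigcup_{n\ge0}D_n$, where
$T^nD_n$ consists of the parts of the curves of $\ell_n$ within
$C\delta^2\gamma^n$ of their endpoints. These end pieces are states. By (B2) and
(B3), their masses $m_i$ satisfy
\[
\sum_im_i\ll\delta^2\gamma^n\,\E Z_n\ll\delta\gamma^n,\qquad
\sum_im_iZ(\text{piece }i)\ll\E Z_n\ll\delta^{-1}.
\]
Suppose that $n\le cL$ with $c$ small. Then no collision before time $n$
contributes to $h$, and the end pieces have norm at least $L/5$. By
Proposition~\ref{prop:apriori}, the integral of $h_L$ over $D_n$ is
$O(\delta\gamma^n+\delta^{-1}\gamma^L)$. For $n>cL$, we use $h_L\ll L^2$ to bound
the integral by $O(L^2\gamma^n)$. The sum over $n$ is $O(\delta)+o(1)$, which
proves~\eqref{eq:chord}.

The average of $\int h_L\,d\ell^a$ over $a$ is the Lebesgue average of $h_L$ over
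a parallelogram. For fixed $\delta$, these parallelograms range over a compact
family of nondegenerate parallelograms in the interior of $M$, because $Z$ is
bounded. So the averages converge uniformly to $h_\infty$. Summing over the
pieces gives
\[
\limsup_{L\to\infty}\Big|\int h_L\,d\ell-h_\infty\Big|\ll\delta^{1/3}.
\]
Since $\delta$ is arbitrary, Lemma~\ref{lem:micro} follows. \qed

\section{Verification of hypotheses for Example~\ref{ex:quincunx}}\label{sec:ex}

The triangular lattice is symmetric about each of its rows and contains
$\Gamma=\sqrt3\,\Z\times\Z$ with index two. The discs are disjoint since
$b<\frac12$, so (H1) holds. A line in a lattice direction passes within
$\frac{\sqrt3}4$ of a lattice point, and any other line passes arbitrarily close
to one. This gives (H2). Take any $U$ as in (H3).

Here $\bar\mu=2\pi\alpha$, and $w=1_{\{q\in D\}}$ has integral $2\pi|D|$. The
formula in the example follows from Theorem~\ref{thm:main}(b), applied to one
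translate of $w$ for each of the two cosets of $\Gamma$, and the uniform
continuity of $p$. Transience is Corollary~\ref{cor:main}(b).

\appendix
\section{Shadowing: proof of Lemma~\ref{lem:compare}}\label{app}

We may assume that $\eta$ is small. Let $\cS$ be the set of $z\in M$ whose
trajectory for the field $\eps$, continued through the pegs up to length
$l_{\max}+1$, is tangent to another peg. On each peg, $\cS$ consists of a bounded
number of decreasing curves. Put $b(z)=\min\{1,\operatorname{dist}(z,\cS)\}$ and
$b_j=b\circ T^j$. Standard curves are uniformly increasing, so (B2) and (B3) give
\begin{equation}\label{eq:clear}
\ell(b_j\le a)\ll aZ\qquad\text{for all }a>0,\ j\ge0.
\end{equation}

Suppose that the trajectory from $z'$, for a field within $\eta$ of $\eps$, meets
another peg within length $l_{\max}$ at angle $\varphi'$ to the normal. Then
\begin{equation}\label{eq:graze}
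b(z)\le C_1\big(|z-z'|+\eta+\cos^2\varphi'\big).
\end{equation}
Indeed, the continued trajectory penetrates the peg to depth
$O(\cos^2\varphi')$. Replacing $z'$ and the field by $z$ and $\eps$ moves it by
$O(|z-z'|+\eta)$. Varying the $r$-coordinate of $z$ moves it sideways at a rate
bounded below, and so produces a tangency.

Let $a=C_2\eta^{2/3}$ with $C_2$ large. Let $W_*$ be the set of $z\in W$, at
distance more than $a$ from the endpoints, such that $b_j(z)>a$ for all $j<n$.
By~\eqref{eq:clear}, $\ell(W\setminus W_*)\ll naZ$.

\paragraph{Matching of orbits}
Interpolate linearly between the fields, and let $T_{[\lambda]}$,
$0\le\lambda\le1$, be the corresponding maps. For $z\in W_*$, we continue
$z(0)=z$ to points $z(\lambda)\in W$. Writing
$z_j(\lambda)=T_{[\lambda]}^jz(\lambda)$, we require that $z_n(\lambda)$ stays on
the line of slope $-1$ through $T^nz$. By the implicit function theorem
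and~\eqref{eq:graze}, this is possible as long as $z(\lambda)$ is interior to $W$
and
\begin{equation}\label{eq:boot}
|z_j(\lambda)-z_j(0)|\le b_j/(4C_1)\qquad\text{for all }j<n.
\end{equation}
In this range the sequence of pegs is unchanged, and
$\cos^2\varphi(z_{j+1}(\lambda))\ge b_j/(2C_1)$.

Differentiating in $\lambda$,
\[
\dot z_{j+1}=DT_{[\lambda]}\dot z_j+e_j,\qquad
|e_j|\ll\eta/\cos\varphi(z_{j+1})\ll\eta b_j^{-1/2}.
\]
Split vectors along the forward images of the tangent line to $W$ and the
backward images of the line of slope $-1$. By (B1), this splitting is uniformly
transverse and hyperbolic. The stable component of $\dot z_0$ and the unstable
component of $\dot z_n$ vanish. Solving forwards for the stable component and
backwards for the unstable one gives
\[
|\dot z_j|\le\delta_j:=C\eta\sum_{i<n}\gamma^{|i-j|}b_i^{-1/2}
\ll\eta a^{-1/2}=C_2^{-3/2}a.
\]
For $C_2$ large, this keeps $z(\lambda)$ inside $W$ and
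keeps~\eqref{eq:boot} strict. So the continuation reaches $\lambda=1$. By
uniqueness of the continuation, $\Pi z=z(1)$ is an injective local
diffeomorphism from $W_*$ into $W$.

\paragraph{Matching of measures}
Let $\alpha_j$ be the absolute difference between the logarithms of the slopes of
the two image curves at $z_j(0)$ and $z_j(1)$. Matrices with entries in
$[C^{-1},C]$ contract the logarithm of the slope uniformly. So (B1) and (B2) give
$\alpha_0\ll a$ and $\alpha_{j+1}\le\gamma\alpha_j+O(a)$, whence $\alpha_j\ll a$.

By (B1) again, the logarithms of the two expansion factors at step $j$ differ by
$O(a+\delta_{j+1}b_j^{-1/2})$. Moreover,
\[
\sum_{j<n}\delta_{j+1}b_j^{-1/2}
\ll\eta\sum_{i,j<n}\gamma^{|i-j|}(b_i^{-1}+b_j^{-1})\ll\eta\sum_{j<n}b_j^{-1}.
\]
The derivative $|\Pi'|$ is the ratio of the total expansion factors, up to a
factor $\exp O(\alpha_n)$. Using the bound on $(\log\rho)'$ in (B2), we obtain
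\[
\Big|\log\frac{\rho(\Pi z)|\Pi'(z)|}{\rho(z)}\Big|
\ll naZ+\eta\sum_{j<n}b_j(z)^{-1}.
\]
By~\eqref{eq:clear}, $\int_{W_*}b_j^{-1}\,d\ell\ll Z\log(1/a)$. So the right side
has integral $O(nZ\eta^{2/3})$ over $W_*$. It follows that two points with law
$\ell$ can be coupled so that the second is the image of the first under $\Pi$,
except with probability $O(nZ\eta^{2/3})$. Matched orbits hit the same pegs, and
by (B1) their flight lengths differ by $O(a)$. This proves the lemma. \qed

\end{document}
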